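\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{algorithm,algpseudocode,enumitem}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nexp}{N_{\mathrm{exp}}}
\newcommand{\NpH}{N_{\mathrm{pH}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Physical pseudomodes via spectral factorization]{Physical pseudomodes of optimal order via spectral factorization}
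\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cost of complete positivity in the approximation of a Gaussian bath by finitely many pseudomodes. Suppose that a scalar bath correlation function is approximated on $[0,\kappa T]$, $\kappa>1$, with $L^1$ error $\eps$ by $N$ arbitrary exponentials. We construct a coupled Lindblad model, or equivalently a port-Hamiltonian system, with error $3\eps$ on $[0,T]$ and order $O(N+N\log(NT/\eps)/\log\kappa)$. The construction repairs the Popov function of the fit near $O(N)$ frequencies and recovers the model from a spectral factor. It applies to matrix-valued baths as well. As a consequence, the known polylogarithmic and time-uniform bounds for unphysical pseudomodes hold for physical ones, with no feasibility assumption. Examples show that the bound is optimal up to a constant, and that for $\kappa=1$ two exponentials may require polynomially many physical modes.
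\end{abstract}

\maketitle
{\footnotesize \textsc{Keywords:} pseudomodes, complete positivity, port-Hamiltonian systems, spectral factorization, partial realization}

{\footnotesize \textsc{AMS subject classification:} 41A30, 47A68, 81S22, 93B11, 93B15}

\section{Introduction}

We consider the approximation of \emph{correlation functions}
\begin{equation}\label{eq:c}
c(t)=\int_\R e^{i\omega t}\dd\mu(\omega),
\end{equation}
where $\mu$ is a finite measure with values in the positive semidefinite $m\times m$ matrices, by impulse responses of linear time-invariant systems. Two classes of approximants, both defined for $t\ge0$, will be compared:
\begin{align*}
\cE_N&\coloneqq\{Ce^{At}B \mid A\in\C^{N\times N},\ B,C^*\in\C^{N\times m}\},\\
\cP_N&\coloneqq\{B^*e^{(J-R)t}B \mid J=-J^*\in\C^{N\times N},\ R=R^*\ge0,\ B\in\C^{N\times m}\}.
\end{align*}
The first class contains all sums of $N$ exponentials with complex exponents and rank-one weights, stable or not. The second consists of the impulse responses of \emph{port-Hamiltonian} (pH) systems of order $N$. We write $\Nexp(c;T,\eps)$ and $\NpH(c;T,\eps)$ for the smallest $N$ such that $\|c-k\|_{L^1(0,T)}\le\eps$ for some $k\in\cE_N$ and $k\in\cP_N$, respectively.

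These two numbers measure the cost of simulating an open quantum system. A Gaussian bath acts on the system only through its correlation functions, and their $L^1$ error controls the error of observables \cite{MSHP17,TVA24}. An element of $\cE_N$ replaces the bath by $N$ auxiliary \emph{pseudomodes} \cite{PHZ24,TVA24}, but the resulting dynamics need not be completely positive and may be unstable. An element of $\cP_N$ is precisely the correlation function of $N$ \emph{coupled Lindblad pseudomodes} with Hamiltonian matrix $iJ$ and damping matrix $R$ \cite{HPCL25}. Such a model is physical, that is, its evolution is a quantum channel.

Good bounds for $\Nexp$ are available. Thoenniss, Vilkoviskiy, and Abanin \cite{TVA24} obtain $O(\log(T/\eps)\log(1/\eps))$ under analyticity assumptions. Huang, Ding, Wang, Kaye, Li, and Lin \cite{HDW26} treat singular spectral densities and obtain bounds that are often independent of $T$. The classical physical constructions are much more expensive. Lossless modes require an order linear in $T$ \cite{VSW15}, and the guarantees for uncoupled damped modes are polynomial in $T/\eps$ \cite{TMC21}. Huang, Park, Chan, and Lin \cite{HPCL25} show that a fit in $\cE_N$ belongs to $\cP_N$ \emph{provided that} a Kalman--Yakubovich--Popov (KYP) inequality is feasible. M\"uller and Strunz \cite{MS26} prove by spectral factorization that a scalar decaying exponential sum has this property whenever its Fourier transform is nonnegative. Neither result applies to a fit that violates positivity, and finding a complexity theory for $\NpH$ is stated as an open problem in the conclusions of \cite{HDW26}. Its relative in systems theory is the gap between the algebraic and the positive degree of a partial covariance sequence \cite{BL97,Lin17}.

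Our starting point is an idea of Breiten and Unger \cite{BU21}. They operate on a spectral factor of the Popov function and then recover the output matrix from a Lyapunov equation, so that the resulting model is passive by construction. A fit on a finite horizon has no spectral factor, since its Popov function may be indefinite and unbounded. We show that these defects are confined to neighborhoods of $O(N)$ frequencies, where they can be cut out. This leads to the following contributions.
\begin{enumerate}
\item Theorem~\ref{thm:main}: for $\kappa\ge\kappa_0>1$, $\gamma=\|c(0)\|$, $\eps\le\gamma T$, and $N=\Nexp(c;\kappa T,\eps)\ge1$,
\[
\NpH(c;T,3\eps)\le K_*\,mN\Big(1+\frac{\log(2mN\gamma T/\eps)}{\log\kappa}\Big).
\]
The constant depends only on $\kappa_0$. Nothing is assumed about the regularity of $\mu$ or the stability of the fit.
\item Corollary~\ref{cor:transfer}: the bounds of \cite{TVA24,HDW26} hold for physical pseudomodes with the same asymptotic order. This answers the question in \cite{HDW26} and removes the feasibility assumption from the scaling result of \cite{HPCL25}.
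\item Corollary~\ref{cor:sharp} and Theorem~\ref{thm:wave}: for $m=1$ the bound in (i) is optimal, simultaneously in $N$, $\kappa$, and $T/\eps$, whenever $N\lesssim\sqrt{\gamma T/\eps}$. For $\kappa=1$ no polylogarithmic bound holds.
\end{enumerate}
Section~\ref{sec:prelim} collects three tools. The construction and its analysis follow in Section~\ref{sec:main}, and Section~\ref{sec:examples} contains the examples that give the lower bounds.

\subsection*{Notation}
Matrices carry the spectral norm, and $\hat f(z)=\int e^{-izt}f(t)\dd t$. Kernels given for $t>0$ are extended by $k(-t)=k(t)^*$. The McMillan degree of a rational matrix function is denoted by $\deg$. It is subadditive under sums and products and invariant under inversion. We put $\cE_0=\cP_0=\{0\}$. Block diagonal realizations give $\cP_N+\cP_{N'}\subset\cP_{N+N'}$, and likewise for $\cE_N$.

\section{Preliminaries}\label{sec:prelim}

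\subsection{Correlation functions and quadratic forms}
A correlation function satisfies $\|c(t)\|\le\|c(0)\|$. Every $k\in\cP_N$ is a correlation function, because a contraction semigroup has a unitary dilation.

Let $\nu$ be the sum of a finite Hermitian matrix measure and a measure with bounded Hermitian density. We set
\[
Q_\nu(f)\coloneqq\int_\R\hat f^*\dd\nu\,\hat f,\qquad
\|\nu\|_T\coloneqq\sup\{|Q_\nu(f)| : f\in C_c^\infty((0,T);\C^m),\ \|f\|_{L^2}=1\}.
\]
This seminorm is monotone on nonnegative measures, and $\|\Psi\dd\omega/2\pi\|_T\le\sup\|\Psi\|$. We say that $\nu$ \emph{has kernel $(k,D)$ on $(0,T)$} if, for all $f$ as above,
\[
Q_\nu(f)=\iint f(t)^*k(t-s)f(s)\dd s\dd t+\int f(t)^*Df(t)\dd t.
\]
In this case $\|\nu\|_T\le2\|k\|_{L^1(0,T)}+\|D\|$. For instance, $\mu$ has kernel $(c,0)$. The next lemma is a converse estimate. It is the finite-horizon form of the nuclear norm bound in \cite{GCP88}.

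\begin{lemma}\label{lem:L1}
If $\nu$ has kernel $(k,D)$ on $(0,T)$ with $k\in\cE_N$, then $\|k\|_{L^1(0,T)}\le2N\|\nu\|_T$.
\end{lemma}

\begin{proof}
The self-adjoint operator on $L^2(0,T)$ defined by $Q_\nu$ has norm $\|\nu\|_T$. Its block from $L^2(0,T/2)$ to $L^2(T/2,T)$ is unitarily equivalent to the operator on $L^2(0,T/2)$ with kernel $k(t+s)$, whose rank is at most $N$. Its singular value decomposition gives $k(t+s)=\sum_{j\le N}\sigma_jf_j(t)g_j(s)^*$ with $\sigma_j\le\|\nu\|_T$ and continuous unit vectors $f_j,g_j\in L^2(0,T/2)$. Now put $s=t$, integrate, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Port-Hamiltonian models from spectral factors}
Let $\Psi$ be a rational $m\times m$ function with $\deg\Psi\le d$ that is finite and Hermitian positive definite on $\R\cup\{\infty\}$. By partial fractions, $\Psi=\Psi(\infty)+\hat k_\Psi$ with $k_\Psi\in\cE_d\cap L^1(0,\infty)$. The spectral factorization theorem, see \cite{BGKR10}, provides a proper, asymptotically stable rational function $H$ with $\deg H\le d$ and $\Psi(\omega)=H(i\omega)^*H(i\omega)$. We apply the reconstruction of \cite{BU21} to a filtered version of $H$.

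\begin{lemma}\label{lem:factor}
For $\alpha>0$, let $(A_H,B_H,L)$ be a minimal realization of $\frac{\alpha}{s+\alpha}H(s)$, and let $X$ solve
\begin{equation}\label{eq:lyap}
A_H^*X+XA_H+L^*L=0.
\end{equation}
Then $k_\alpha(t)\coloneqq B_H^*Xe^{A_Ht}B_H$ belongs to $\cP_{d+m}$, and
\[
\limsup_{\alpha\to\infty}\|k_\alpha-k_\Psi\|_{L^1(0,\infty)}\le\tfrac12\|\Psi(\infty)\|.
\]
\end{lemma}

\begin{proof}
The filtered factor is strictly proper and asymptotically stable, with degree at most $d+m$. Hence $X>0$. By \eqref{eq:lyap}, the matrix $X^{1/2}A_HX^{-1/2}$ has a negative semidefinite Hermitian part. Together with the input matrix $X^{1/2}B_H$ it gives a pH realization of $k_\alpha$. Since $L^*L=(i\omega-A_H)^*X+X(i\omega-A_H)$, we have
\[
\hat k_\alpha(\omega)=B_H^*(i\omega-A_H)^{-*}L^*L(i\omega-A_H)^{-1}B_H=\frac{\alpha^2}{\alpha^2+\omega^2}\Psi(\omega).
\]
Thus $k_\alpha=\phi_\alpha*k_\Psi+\Psi(\infty)\phi_\alpha$ with $\phi_\alpha(t)=\frac\alpha2e^{-\alpha|t|}$. The first term tends to $k_\Psi$ in $L^1$, and $\int_0^\infty\phi_\alpha=\frac12$.
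\end{proof}

\subsection{Structure-preserving quadrature}
We also need the standard discretization of a bath by Gauss quadrature, cf.~\cite{VSW15}.

\begin{lemma}\label{lem:gauss}
Let $\nu\ge0$ be a finite matrix measure supported in $[x-r,x+r]$, and let $q\ge1$ be an integer. There is a finite measure $\nu^\flat\ge0$ whose correlation function $k^\flat$ lies in $\cP_{mq}$ and satisfies
\[
\Big\|k^\flat(t)-\int e^{i\omega t}\dd\nu(\omega)\Big\|\le2\|\nu(\R)\|\,(er|t|/q)^q.
\]
\end{lemma}

\begin{proof}
We may take $x=0$. Let $\mathcal V\subset L^2(\nu)$ be the space of $\C^m$-valued polynomials of degree less than $q$. Let $S$ be the compression to $\mathcal V$ of multiplication by $\omega$, and let $B\colon\C^m\to\mathcal V$ embed the constants. Then $\dim\mathcal V\le mq$, $S=S^*$, $\|S\|\le r$, and $B^*S^jB=\int\omega^j\dd\nu$ for $0\le j<q$. So $k^\flat(t)\coloneqq B^*e^{iSt}B$ and $\int e^{i\omega t}\dd\nu$ have the same Taylor polynomial of degree $q-1$. Both remainders are at most $\|\nu(\R)\|(r|t|)^q/q!$.
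\end{proof}

\section{Restoring passivity via spectral factorization}\label{sec:main}

Let $k(t)=Ce^{At}B\in\cE_N$, $N\ge1$, satisfy $\|c-k\|_{L^1(0,\kappa T)}\le\eps$ with $\kappa\ge\kappa_0>1$, and put $\gamma=\|c(0)\|$. For $\eps>\gamma T$ the zero model is accurate on $(0,T)$, so we assume $0<\eps\le\gamma T$. Rescaling time by $\kappa T$ and amplitude by $\gamma$ replaces $\eps$ by $\eps/(\gamma\kappa T)$ and gives
\begin{equation}\label{eq:norm}
\|c(0)\|=1,\qquad\|c-k\|_{L^1(0,1)}\le\eps\le\theta\coloneqq1/\kappa,\qquad\|k\|_{L^1(0,1)}\le2.
\end{equation}
The target interval is now $(0,\theta)$. In this section, $\lesssim$ hides constants that depend only on $\kappa_0$.

Let $\Delta=k-c$ on $(-1,1)$ and $\Delta=0$ elsewhere. Since $\|\hat\Delta(\omega)\|\le2\eps$, the measure
\begin{equation}\label{eq:nu}
\nu\coloneqq\mu+(2\eps I+\hat\Delta)\frac{\dd\omega}{2\pi}
\qquad\text{satisfies}\qquad0\le\nu\le\mu+\frac{2\eps}{\pi}I\dd\omega.
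\end{equation}
It has kernel $(k,2\eps I)$ on $(0,1)$, and hence $\|\nu\|_1\le6$. In other words, a small feedthrough makes the fit passive on the finite horizon. This is a familiar device, and \cite{TVA24} mentions the related option of adding a dissipative channel to the system. The transfer function and the Popov function of the shifted fit are
\[
G(s)\coloneqq\eps I+C(s-A)^{-1}B,\qquad\Phi(\omega)\coloneqq G(i\omega)+G(i\omega)^*.
\]

\subsection{Exceptional frequencies}
Finite-horizon passivity gives neither stability of $G$ nor $\Phi\ge0$. To limit the failure of both, we use a dimension count. Let $s_0,\dots,s_N$ be points that are not eigenvalues of $A$, and let $y_0,\dots,y_N\in\C^m$. The $N+1$ vectors $(s_j-A)^{-1}By_j\in\C^N$ are linearly dependent. If $(a_j)\ne0$ are the coefficients of a dependence, then the input $u(t)=\sum_ja_je^{s_jt}y_j$ produces no transient:
\begin{equation}\label{eq:steady}
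\int_0^tk(t-\tau)u(\tau)\dd\tau=\sum_{j=0}^Na_je^{s_jt}\,C(s_j-A)^{-1}By_j.
\end{equation}

\begin{lemma}\label{lem:negative}
The set $E$ of real $\omega$ such that $i\omega$ is not an eigenvalue of $A$ and $\Phi(\omega)\not\ge0$ is covered by $4N$ intervals of length $2\pi$.
\end{lemma}

\begin{proof}
Suppose that a coset $x+2\pi\mathbb Z$ contains distinct points $\omega_0,\dots,\omega_N$ of $E$. Choose $y_j$ with $y_j^*\Phi(\omega_j)y_j<0$, and take $u$ as in \eqref{eq:steady} with $s_j=i\omega_j$. These exponentials are orthonormal on $(0,1)$. Therefore the form with kernel $(k,2\eps I)$ takes the value $\sum_j|a_j|^2y_j^*\Phi(\omega_j)y_j<0$ at $u\in L^2(0,1)$, which contradicts $\nu\ge0$. So each coset meets $E$ in at most $N$ points, and integration over $x$ gives $|E|\le2\pi N$.

Since $\deg\Phi\le2N$ and $\Phi(\infty)=2\eps I$, the set $E$ is bounded and $\det\Phi$ has at most $2N$ zeros. Each boundary point of the open set $E$ is such a zero or comes from an eigenvalue of $A$. Thus $E$ consists of at most $3N$ intervals, of total length at most $2\pi N$.
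\end{proof}

\begin{lemma}\label{lem:bounded}
There is an absolute constant $K\ge\pi$ with the following property. Let $\sigma>0$, and let $G_0$ be the transfer function of any $k_0\in\cE_N$ with $\|k_0\|_{L^1(0,1/\sigma)}\le2$. Then there is a set $Z_0$ of at most $N$ real points such that $G_0$ is analytic at $s$ and $\|G_0(s)\|\le K$ whenever $|\re s|\le\sigma$ and $\dist(\im s,Z_0)>K\sigma$.
\end{lemma}

\begin{proof}
By scaling, let $\sigma=1$. We use an inequality of Ingham type \cite{Ing36}. There is an absolute $K_0\ge\pi$ such that
\begin{equation}\label{eq:ingham}
K_0^{-1}\sum_j\|y_j\|^2\le\int_0^1\Big\|\sum_je^{s_jt}y_j\Big\|^2\dd t\le K_0\sum_j\|y_j\|^2
\end{equation}
whenever $|\re s_j|\le1$ and $|\im s_j-\im s_l|\ge K_0$ for $j\ne l$. To see this, bound the indicator of $(0,1)$ from below and above by fixed nonzero functions $0\le w\in C_c^\infty(\R)$. The Gram entries $\int we^{(\bar s_j+s_l)t}\dd t$ lie between two positive constants for $j=l$, and they are $O(|\im s_j-\im s_l|^{-2})$ otherwise. For large $K_0$ the diagonal dominates, which proves \eqref{eq:ingham}.

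Call $s$ \emph{large} if $|\re s|\le1$, $s$ is not an eigenvalue of the state matrix, and $\|G_0(s)\|>2K_0$. Suppose that there are $N+1$ large points with $K_0$-separated imaginary parts. Choose unit vectors $y_j$ with $\|G_0(s_j)y_j\|>2K_0$, and take $u$ as in \eqref{eq:steady}. By \eqref{eq:ingham}, the output has squared $L^2(0,1)$ norm greater than $4K_0\sum_j|a_j|^2\ge4\|u\|_{L^2(0,1)}^2$. This contradicts Young's inequality. Hence a maximal $K_0$-separated set $Z_0$ of imaginary parts of large points has at most $N$ elements. Every pole in the strip is a limit of large points, so the claim holds with $K=2K_0$.
\end{proof}

\subsection{The construction}
Let $\lambda\ge\max\{1,\log\kappa\}$ be an accuracy parameter, to be fixed later. We define
\begin{gather*}
K_1\coloneqq\frac{1+5\log4/\log\kappa_0}{1-1/\kappa_0},\qquad K_2\coloneqq\lceil112\,eKK_1e^{K_1}\rceil,\\
\ell\coloneqq\Big\lceil\frac{4\lambda}{\log\kappa}\Big\rceil,\qquad q\coloneqq K_2\ell,\qquad\sigma\coloneqq K_1\lambda,\qquad\Lambda\coloneqq28e^{K_1}\sqrt\kappa,\\
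a\coloneqq2K\sigma,\qquad b\coloneqq\Lambda a,\qquad\beta\coloneqq(28/\Lambda)^\ell.
\end{gather*}
These choices ensure that $\sigma\ge1$ and
\begin{equation}\label{eq:param}
4^\ell e^{-\sigma(1-\theta)}\le e^{-\lambda},\qquad\beta e^{\sigma\theta}\le e^{-2\lambda},\qquad(2eb\theta/q)^q\le e^{-\lambda}.
\end{equation}
The first inequality follows from $\ell\le5\lambda/\log\kappa$. The second follows from $\beta=e^{-K_1\ell}\kappa^{-\ell/2}$ and $\ell\ge\lambda/\kappa$. For the third, $\lambda\le\frac14\ell\log\kappa\le\ell\kappa^{1/4}$ gives $2eb\theta/q\le\kappa^{-1/4}$, and $q\ge\ell$.

Put $G_1(s)\coloneqq Ce^A(s-A)^{-1}B$. The reversed kernel $k(1-t)$ belongs to $\cE_N$ and has transfer function $-G_1(-s)$. We apply Lemma~\ref{lem:bounded} to $k(t)$ and to $k(1-t)$, reflect the second set of points, and add the centers of the intervals in Lemma~\ref{lem:negative}. This gives a nonempty set $Z\subset\R$ with $|Z|\le6N$. Let
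\[
\cB\coloneqq\{\omega\in\R\mid\dist(\omega,Z)\le a\},\qquad\cG\coloneqq\R\setminus\cB.
\]
For $|\re s|\le\sigma$ and $\im s\in\overline\cG$, the functions $G$ and $G_1$ are analytic at $s$, and
\begin{equation}\label{eq:good}
\|G(s)\|\le K+1,\qquad\|G_1(s)\|\le K.
\end{equation}
Moreover, $\Phi\ge0$ on $\cG$, where continuity takes care of eigenvalues of $A$ that are not poles.

To remove $\cB$, we compose a sum of Lorentzians with the maximally flat polynomial known from filter design \cite{Dau92}:
\begin{equation}\label{eq:chi}
\begin{gathered}
\rho(z)\coloneqq\sum_{x\in Z}\frac{a^2}{(z-x)^2+a^2},\qquad v\coloneqq\frac{\Lambda\rho}{1+\Lambda\rho},\\
\chi\coloneqq\sum_{j=0}^{\ell-1}\binom{2\ell-1}{j}v^j(1-v)^{2\ell-1-j}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:cutoff}
The function $\chi$ is rational with $\deg\chi\le4|Z|\ell$ and $\chi(\infty)=1$, and $0\le\chi\le1$ on $\R$. Furthermore:
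\begin{enumerate}
\item In the strip $|\im z|\le\sigma$, it is analytic with $|\chi(z)|\le4^\ell$. If also $\re z\in\cB$, then $|\chi(z)|\le\beta$.
\item On $\R$, we have $1-\chi\le\beta$ outside $\cN\coloneqq\{\omega\in\R\mid\rho(\omega)\ge\Lambda^{-2}\}$. The set $\cN$ is covered by $4|Z|$ intervals of length $4b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions follow from the definition and the binomial theorem.

(i) Since $\sigma\le a/2$, every denominator in $\rho$ has real part at least $3a^2/4$ in the strip. Thus $\re\rho>0$, so that $|v|\le1$ and $|1-v|\le1$. Each term of $\chi$ contains the factor $(1-v)^\ell$, whence $|\chi|\le(4|1-v|)^\ell$. If $|\re z-x|\le a$ for some $x\in Z$, the corresponding denominator has modulus at most $9a^2/4$. Then $\re\rho\ge4/27>1/7$, and $|1-v|\le7/\Lambda$.

(ii) Each term of the complementary binomial sum $1-\chi$ contains the factor $v^\ell$. On $\R\setminus\cN$ we have $v\le1/\Lambda$, and therefore $1-\chi\le(4/\Lambda)^\ell\le\beta$. Now consider a $2b$-separated subset of $\cN$. At most $|Z|$ of its points have distance less than $b$ from $Z$. Each other point $\omega$ satisfies $1\le\sum_{x\in Z}b^2/(\omega-x)^2$. Summed over these points, each $x$ contributes at most $2\sum_{j\ge0}(2j+1)^{-2}<3$. Hence the subset has at most $4|Z|$ elements, and a maximal one gives the covering.
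\end{proof}

The measure $\chi\nu$ will be replaced by a rational density that has a spectral factor, and $(1-\chi)\nu$ by lossless modes. Algorithm~\ref{alg} lists the steps.

\begin{algorithm}[ht]
\caption{Physical pseudomodes from an unconstrained fit}\label{alg}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $\mu$ and $k\in\cE_N$ satisfying \eqref{eq:norm}, parameters $\lambda$ and $\alpha$
\Statex \textbf{Output:} port-Hamiltonian kernel $k_+$
\State Form $\nu$, $\Phi$, the set $Z$, and the cutoff $\chi$ from \eqref{eq:chi}.
\State Set $\Phi_\lambda\coloneqq\Phi(I+e^{-2\lambda}\Phi^2)^{-1}$ and $\Psi\coloneqq\chi\Phi_\lambda+\beta e^\lambda I$.
\State Compute a spectral factor $H$ of $\Psi$ and a minimal realization $(A_H,B_H,L)$ of $\frac{\alpha}{s+\alpha}H(s)$.
\State Solve \eqref{eq:lyap} and set $k_\alpha(t)\coloneqq B_H^*Xe^{A_Ht}B_H$.
\State Partition $\cN$ into at most $4|Z|$ Borel sets $S_j$ of diameter at most $4b$.
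\State Apply Lemma~\ref{lem:gauss} with order $q$ to $\nu_j\coloneqq(1-\chi)1_{S_j}\nu$, obtaining $\nu_j^\flat$ and $k_j^\flat$.
\State Return $k_+\coloneqq k_\alpha+\sum_jk_j^\flat$.
\end{algorithmic}
\end{algorithm}

Before the analysis, we comment on three aspects of the method.
\begin{enumerate}
\item No KYP inequality for the fit $(A,B,C)$ has to be feasible. As in \cite{BU21}, the passivity of $k_\alpha$ comes from \eqref{eq:lyap}.
\item The filter $\alpha/(s+\alpha)$ converts the feedthrough into $m$ fast modes. Thus all dissipation acts on the pseudomodes, as required in \cite{HPCL25}.
\item The proof below gives the order $4N+O(m|Z|\ell)$. The logarithmic factor is paid only for the exceptional frequencies.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $\kappa_0>1$ there is a constant $K_*$ such that the following holds. Let $c$ be an $m\times m$ correlation function, $\gamma=\|c(0)\|$, $\kappa\ge\kappa_0$, and $0<\eps\le\gamma T$. If $\|c-k\|_{L^1(0,\kappa T)}\le\eps$ for some $k\in\cE_N$, $N\ge1$, then there is $k_+\in\cP_P$ with
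\[
\|c-k_+\|_{L^1(0,T)}\le3\eps,\qquad P\le K_*\,mN\Big(1+\frac{\log(2mN\gamma T/\eps)}{\log\kappa}\Big).
\]
\end{theorem}

\begin{proof}
We use the normalization \eqref{eq:norm} and analyze Algorithm~\ref{alg}.

\emph{Comparison of $\chi\nu$ with the Popov function:} For $\re s>0$, let
\[
F(s)\coloneqq\int\frac{\dd\mu(\omega)}{s-i\omega}+F_0(s),\qquad F_0(s)\coloneqq\eps I+\int_0^1\Delta(t)e^{-st}\dd t.
\]
Then $F(s)=\eps I+\int_0^1ke^{-st}\dd t+\int_1^\infty ce^{-st}\dd t$, and consequently
\[
F(s)-G(s)=-e^{-s}G_1(s)+\int_1^\infty c(t)e^{-st}\dd t.
\]
By \eqref{eq:norm} and \eqref{eq:good}, on the line $\re s=\sigma$ we have
\begin{equation}\label{eq:FG}
\|F(s)\|\le4,\qquad\|F(s)-G(s)\|\le(K+1)e^{-\sigma}\quad\text{if }\im s\in\cG.
\end{equation}

Fix $f\in C_c^\infty((0,\theta);\C^m)$ with $\|f\|_{L^2}=1$. Its transform is entire and decays rapidly in horizontal strips. For $0\le\eta\le\sigma$, the Cauchy--Schwarz inequality and Plancherel's theorem give
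\begin{equation}\label{eq:fbound}
\begin{aligned}
\|\hat f(x+i\eta)\|\,\|\hat f(x-i\eta)\|&\le e^{\sigma\theta}\qquad(x\in\R),\\
\frac1{2\pi}\int_\R\|\hat f(x+i\eta)\|\,\|\hat f(x-i\eta)\|\dd x&\le e^{\sigma\theta}.
\end{aligned}
\end{equation}
For a matrix function $U$ and a contour $\Gamma$, write
\[
\cI(U,\Gamma)\coloneqq\frac1{2\pi}\int_\Gamma\chi(z)\,\hat f(\bar z)^*U(iz)\hat f(z)\dd z.
\]
We claim that
\begin{equation}\label{eq:contour}
Q_{\chi\nu}(f)=2\re\cI(F,\R-i\sigma).
\end{equation}
For the part $F_0$, shift the contour to $\R$ and use $F_0(i\omega)+F_0(i\omega)^*=2\eps I+\hat\Delta(\omega)$. For the part coming from $\mu$, apply Cauchy's formula
\[
\psi(\omega)=\frac1{2\pi}\Big(\int_{\R-i\sigma}-\int_{\R+i\sigma}\Big)\frac{\psi(z)}{iz-i\omega}\dd z
\]
to $\psi(z)=\chi(z)\overline{\hat f_j(\bar z)}\hat f_l(z)$, integrate against $\mu_{jl}$, and sum over $j,l$. The contribution of the upper line is the complex conjugate of that of the lower line. This proves \eqref{eq:contour}.

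We now split
\[
\cI(F,\R-i\sigma)=\cI(F,\cB-i\sigma)+\cI(F-G,\cG-i\sigma)+\cI(G,\cG-i\sigma).
\]
By Lemma~\ref{lem:cutoff}(i), \eqref{eq:FG}, and \eqref{eq:fbound}, the first two terms are bounded by $4\beta e^{\sigma\theta}$ and $(K+1)4^\ell e^{-\sigma(1-\theta)}$, respectively. In the third term we shift each component of $\cG-i\sigma$ to the real axis, which is permitted by \eqref{eq:good}. This produces at most $12N$ vertical segments of length $\sigma$. Their real parts lie in $\cB$, so each contributes at most $(K+1)\sigma\beta e^{\sigma\theta}$. Since $2\re\cI(G,\cG)=\frac1{2\pi}\int_\cG\chi\hat f^*\Phi\hat f\dd\omega$, we conclude from \eqref{eq:param} that
\begin{equation}\label{eq:smooth}
\Big\|\chi\nu-1_\cG\,\chi\Phi\frac{\dd\omega}{2\pi}\Big\|_\theta\lesssim N\lambda e^{-\lambda}.
\end{equation}

\emph{Existence of the spectral factor:} On $\R$ we have $\|\Phi_\lambda\|\le e^\lambda/2$, so $\Phi_\lambda$ has no real poles. The identity
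\[
\Phi_\lambda=\tfrac12e^{2\lambda}\big((\Phi+ie^\lambda I)^{-1}+(\Phi-ie^\lambda I)^{-1}\big)
\]
shows that $\deg\Phi_\lambda\le4N$. Hence
\[
d\coloneqq\deg\Psi\le4N+4m|Z|\ell\le28mN\ell.
\]
On $\cB$, we have $\|\chi\Phi_\lambda\|\le\beta e^\lambda/2$. On $\cG$, we have $\Phi_\lambda\ge0$ and $\|\Phi-\Phi_\lambda\|\le e^{-2\lambda}(2K+2)^3$. Therefore $\Psi\ge\frac12\beta e^\lambda I$ on $\R\cup\{\infty\}$, and Lemma~\ref{lem:factor} applies. As $\beta e^\lambda\le e^{-\lambda}$, the same estimates give $\sup_\R\|\Psi-1_\cG\chi\Phi\|\lesssim e^{-\lambda}$. Together with \eqref{eq:smooth}, we obtain
\begin{equation}\label{eq:Psi}
\Big\|\chi\nu-\Psi\frac{\dd\omega}{2\pi}\Big\|_\theta\lesssim N\lambda e^{-\lambda},\qquad\|\Psi(\infty)\|\le2\eps+e^{-\lambda}.
\end{equation}

\emph{The lossless modes:} By Lemma~\ref{lem:cutoff}(ii),
\[
0\le(1-\chi)\nu-\sum_j\nu_j\le\beta\nu,
\]
so this difference has seminorm at most $6\beta$. By \eqref{eq:nu}, $\|\nu_j(\R)\|\le1+3b$. Lemma~\ref{lem:gauss} with $r=2b$ and \eqref{eq:param} then yield $\|\nu_j-\nu_j^\flat\|_\theta\lesssim be^{-\lambda}$. There are at most $24N$ indices $j$, and $b\lesssim\lambda\sqrt\kappa$. Thus
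\begin{equation}\label{eq:lossless}
\Big\|(1-\chi)\nu-\sum_j\nu_j^\flat\Big\|_\theta\lesssim N\lambda\sqrt\kappa\,e^{-\lambda}.
\end{equation}

\emph{Error and order:} On $(0,\theta)$, the measure $\nu-\Psi\dd\omega/2\pi-\sum_j\nu_j^\flat$ has kernel
\[
\Big(k-k_\Psi-\sum_jk_j^\flat,\ 2\eps I-\Psi(\infty)\Big).
\]
The first component has order at most $N+d+24mNq\lesssim mN\ell\lesssim mN\lambda$. Lemma~\ref{lem:L1}, \eqref{eq:Psi}, and \eqref{eq:lossless} give
\[
\Big\|k-k_\Psi-\sum_jk_j^\flat\Big\|_{L^1(0,\theta)}\lesssim mN^2\lambda^2\sqrt\kappa\,e^{-\lambda}.
\]
Recall that $\kappa\le1/\eps$. Choose $\lambda=K_3\log(2mN/\eps)$, with $K_3\ge2$ large enough in terms of $\kappa_0$. Then $\lambda\ge\max\{1,\log\kappa\}$, and both the last error and $e^{-\lambda}$ are at most $\eps/4$. By Lemma~\ref{lem:factor} and \eqref{eq:Psi}, we have $\|k_\alpha-k_\Psi\|_{L^1(0,\infty)}\le3\eps/2$ for large $\alpha$. Hence
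\[
\|c-k_+\|_{L^1(0,\theta)}\le\eps+\tfrac14\eps+\tfrac32\eps\le3\eps.
\]
Finally, $k_+\in\cP_P$ with $P\le d+m+24mNq\lesssim mN\lambda/\log\kappa$. In the original units $\lambda=K_3\log(2mN\kappa\gamma T/\eps)$, which is the asserted bound.
\end{proof}

\subsection*{Complexity of coupled Lindblad pseudomodes}
For a polynomially longer horizon, the logarithmic factor in Theorem~\ref{thm:main} is bounded.

\begin{corollary}\label{cor:transfer}
Let $c$ be a correlation function such that $\Nexp(c;T,\eps)\le\mathcal M(T,\eps)\le(T/\eps)^r$ for all $T\ge3$ and $0<\eps\le1/3$. Then, in the same range,
\[
\NpH(c;T,\eps)\le K'\mathcal M(T^2/\eps,\eps/3),
\]
where $K'$ depends only on $m$, $\|c(0)\|$, and $r$.
\end{corollary}

\begin{proof}
Put $\kappa=T/\eps\ge9$ and $N=\Nexp(c;\kappa T,\eps/3)\le\kappa^{3r}$. If $N=0$ or $\eps/3>\gamma T$, then $\NpH(c;T,\eps)=0$. Otherwise apply Theorem~\ref{thm:main} with tolerance $\eps/3$, and observe that $\log(6mN\gamma\kappa)/\log\kappa$ is bounded.
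\end{proof}

Consider, for example, the scalar baths of \cite{HDW26}. Their spectral densities are piecewise analytic in the sense of Assumption~1 there, with endpoint singularities $|\omega-\omega_0|^\varsigma$ of order $\varsigma>-1$. The order $\varsigma=0$ includes jumps and logarithms. It is shown in \cite{HDW26} that $\Nexp(c;T,\eps)$ is
\[
O\big(\log^2\tfrac1\eps\big),\qquad O\big(\log\tfrac{\log T}{\eps}\,\log\tfrac T\eps\big),\qquad O\big(\log^2\tfrac T\eps\big)
\]
for $\varsigma>0$, $\varsigma=0$, and $\varsigma<0$, respectively. The substitution $(T,\eps)\mapsto(T^2/\eps,\eps/3)$ changes each expression by at most a constant factor. Hence all three bounds hold for $\NpH$, and so does the bound $O(\log(T/\eps)\log(1/\eps))$ for the baths of \cite{TVA24}. In particular, the Ohmic bath at zero temperature, for which \cite{HDW26} gives the first bound, needs only $O(\log^2(1/\eps))$ physical modes, independently of $T$.

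\section{Examples}\label{sec:examples}

Two scalar examples with $c(0)=1$ show that Theorem~\ref{thm:main} is sharp. The first one requires an extrapolation inequality in the spirit of Tur\'an \cite{Tur84}.

\begin{lemma}\label{lem:turan}
Let $f(t)=Ce^{At}B$ be scalar, where $A\in\C^{n\times n}$ has its eigenvalues in the closed left half-plane. For $h>0$ and every integer $M\ge n$,
\[
|f(Mh)|\le(2eM/n)^n\max_{0\le j<n}|f(jh)|.
\]
\end{lemma}

\begin{proof}
The eigenvalues $z_1,\dots,z_n$ of $e^{Ah}$ lie in the closed unit disc. By the Cayley--Hamilton theorem, $(e^{Ah})^M$ is the value at $e^{Ah}$ of the Newton interpolant $\sum_{j<n}d_j\prod_{l\le j}(z-z_l)$ of $z^M$. The divided difference $d_j$ is a sum of $\binom Mj$ monomials in the $z_l$. So the absolute values of the coefficients of the interpolant sum to at most $\sum_{j<n}2^j\binom Mj\le(2eM/n)^n$.
\end{proof}

\subsection{Separated triangular pulses}
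For $\kappa\ge1$ and $\Omega>0$, let
\[
p(t)\coloneqq\Big(1-\frac{|t|}{\kappa T}\Big)_+,\qquad c_\Omega(t)\coloneqq\frac1N\sum_{j=1}^Ne^{ij\Omega t}p(t).
\]
Since $\hat p\ge0$, this is a correlation function. Moreover, $\Nexp(c_\Omega;\kappa T,0)\le2N$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\delta_0\in(0,1/43]$ such that, for $0<\eps\le\delta_0T/N$ and all sufficiently large $\Omega$,
\[
\NpH(c_\Omega;T,\eps)\ge\frac N{43}\Big(1+\frac{\log(T/(N\eps))}{\log(2\kappa)}\Big).
\]
\end{theorem}

\begin{proof}
Let $T=1$ and $\eta=N\eps$. Fix an integer $P$, and suppose that along a sequence $\Omega\to\infty$ there are $k\in\cP_P$ with $\|c_\Omega-k\|_{L^1(0,1)}\le\eps$. It suffices to prove the stated bound for $P$. All $o(1)$ terms refer to this sequence.

\emph{Isolating one pulse:} One of the $N$ disjoint strips $|\im z-j\Omega|<\Omega/2$ contains at most $\lfloor P/N\rfloor$ eigenvalues of the state matrix of $k$. For this $j$, put $g(t)=Ne^{-ij\Omega t}k(t)\in\cP_P$, and denote its measure by $\mu_g$. Fix an even function $0\le\psi\in C_c^\infty(-\frac14,\frac14)$ with $\int\psi=1$ and $\hat\psi\ge0$. Let $K_\psi=2\|\psi\|_\infty\ge4$ and $\delta_0=\min\{K_\psi^{-2},1/43\}$, so that $K_\psi\eta\le\sqrt\eta\le\frac14$.

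The function $w=\psi*g$ is a correlation function. The other $N-1$ pulses oscillate with frequency at least $\Omega$, and therefore
\begin{equation}\label{eq:w}
|w(t)-(\psi*p)(t)|\le\sqrt\eta+o(1)\qquad\text{uniformly for }|t|\le\tfrac34.
\end{equation}
In particular, $|w|\le w(0)\le2$ on $\R$ for large $\Omega$. Since $\hat\psi\ge\frac12$ on $[-1,1]$, for every $x\in\R$ we have
\[
\mu_g([x-1,x+1])\le2\int\psi(t)e^{-ixt}g(t)\dd t\le K_\psi(2N+2\eta).
\]
As $w(t)=\int\hat\psi(\omega)e^{i\omega t}\dd\mu_g(\omega)$, every derivative of $w$ is bounded on $\R$ independently of $\Omega$.

Let $w_1=\prod_z(1-z^{-1}\partial_t)w$. The product runs, with multiplicity, over the eigenvalues $z$ of the state matrix of $g$ with $|\im z|\ge\Omega/2$. Then $w_1=w+o(1)$ uniformly on $\R$. For $t\ge\frac14$, the function $w_1$ solves the linear differential equation whose characteristic roots are the remaining eigenvalues. There are at most $\lfloor P/N\rfloor$ of these, all in the closed left half-plane.

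\emph{Extrapolation:} On $[\frac14,\frac34]$ we have $(\psi*p)(t)=1-t/\kappa$. If $P<N$, then $w_1(\frac14)=0$, which contradicts \eqref{eq:w}. So $P\ge N$. The function
\[
f(t)\coloneqq w_1(t+\tfrac14)-1+(t+\tfrac14)/\kappa
\]
satisfies the assumptions of Lemma~\ref{lem:turan} with $n=\lfloor P/N\rfloor+2\le3P/N$. We have $|f|\le\sqrt\eta+o(1)$ on $[0,\frac12]$, while $|f(4\lceil\kappa\rceil)|\ge3-2-o(1)$. Take $h=1/(2n)$ and $M=8\lceil\kappa\rceil n$, and let $\Omega\to\infty$. This gives $1\le(32e\kappa)^n\sqrt\eta$. Since $\log(32e\kappa)\le7\log(2\kappa)$, we arrive at
\[
\frac PN\ge\max\Big\{1,\frac{\log(1/\eta)}{42\log(2\kappa)}\Big\},
\]
which implies the claim.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $\kappa\ge\kappa_0>1$, $N\ge2$, and $0<\eps\le\delta_0T/(3N^2)$. Among the scalar correlation functions with $c(0)=1$ and $\Nexp(c;\kappa T,\eps)\le N$, the largest value of $\NpH(c;T,3\eps)$ equals
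\[
N\Big(1+\frac{\log(T/\eps)}{\log\kappa}\Big)
\]
up to factors that depend only on $\kappa_0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}, and Theorem~\ref{thm:lower} with $\lfloor N/2\rfloor$ pulses and tolerance $3\eps$. In the given range, both $\log(2NT/\eps)$ and $\log(T/(3\lfloor N/2\rfloor\eps))$ are comparable to $\log(T/\eps)$. Also, $\log(2\kappa)$ is comparable to $\log\kappa$.
\end{proof}

\subsection{A triangular wave}
The second example shows that the margin $\kappa>1$ cannot be dropped. Let $c$ be the $2T$-periodic function with $c(t)=1-2|t|/T$ for $|t|\le T$. Its Fourier series
\begin{equation}\label{eq:wave}
c(t)=\sum_{j\text{ odd}}\frac4{\pi^2j^2}\,e^{i\pi jt/T}
\end{equation}
shows that it is a correlation function. Clearly $\Nexp(c;T,0)\le2$.

\begin{theorem}\label{thm:wave}
There is an absolute constant $\delta_1>0$ such that $\NpH(c;T,\eps)+1\ge\delta_1(T/\eps)^{1/6}$ for $0<\eps\le T/16$.
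\end{theorem}

\begin{proof}
Let $T=1$, and let $k\in\cP_P$ satisfy $\|c-k\|_{L^1(0,1)}\le\eps$. Put $\delta=\sqrt\eps\le\frac14$, $\tau=1-\delta$, and $\phi(t)=\delta^{-1}(1-|t|/\delta)_+$. Then $w=\phi*k$ is a correlation function, and
\[
|w-c|\le2\eps/\delta+2\delta/3\le3\delta\qquad\text{on }[-\tau,\tau].
\]
Hence $w(0)\le2$ and $w(0)+\re w(\tau)\le8\delta$. The Cauchy--Schwarz inequality for the measure of $w$ gives
\[
|w(t+\tau)+w(t)|^2\le2w(0)\big(w(0)+\re w(\tau)\big)\le32\delta\qquad(t\in\R).
\]
Since $c(t+1)=-c(t)$, we also have $|c(t+\tau)+c(t)|\le2\delta$. Iterating at most six times yields $|w-c|=O(\sqrt\delta)$ on $[0,5]$.

For $t\ge\delta$, the function $w$ agrees with an element of $\cE_P$. So the operator on $L^2(0,2)$ with kernel $w(1+t+s)$ has rank at most $P$. Its Hilbert--Schmidt distance from the operator with kernel $c(1+t+s)$ is $O(\sqrt\delta)$. By \eqref{eq:wave}, the latter has the singular values $8/(\pi^2j^2)$, where $j\in\mathbb Z$ is odd. The Eckart--Young theorem now gives $(P+1)^{-3}=O(\delta)$, as claimed.
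\end{proof}

\section{Summary}

We have shown that every exponential fit of a bath correlation function can be converted into a completely positive model on a shorter horizon. Algorithm~\ref{alg} removes the $O(N)$ frequency windows in which the Popov function is indefinite or large. It represents these windows by lossless modes and realizes the remainder from a spectral factor. For scalar baths, the worst-case ratio of the two orders is bounded if the fit is valid on a polynomially longer horizon. It is logarithmic in $T/\eps$ if the horizon is longer by a fixed factor, and at least polynomial if the horizons coincide. In particular, the known complexity bounds for unphysical pseudomodes hold for coupled Lindblad pseudomodes.

We have not determined whether the factor $m$ in Theorem~\ref{thm:main} is necessary, nor the best exponent in Theorem~\ref{thm:wave}. The constants are not optimized, and a numerical study of Algorithm~\ref{alg} remains to be carried out.

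\end{document}
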